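# Chow Motives of Threefolds Swept Out by Curves or Surfaces, in Any Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Murre proved Murre's Conjectures A, B and D for elliptic modular threefolds. We prove them, over an arbitrary field, for every smooth projective threefold that is swept out by curves or surfaces not of general type, or is swept out by surfaces on which its second cohomology becomes algebraic, or is dominated by the product of a surface and a curve. This class is closed under dominant rational maps. In every characteristic it contains all threefolds that are uniruled or of Kodaira dimension 1 or 2, and it contains threefolds of general type. The decomposition is self-dual and satisfies the hard Lefschetz theorem modulo rational equivalence. For fibred threefolds such as the modular ones, we also describe the two steps of the filtration that Gordon and Murre left unidentified.

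## Introduction

Murre [1993] conjectured that the Künneth components of the diagonal of a smooth projective variety lift to orthogonal projectors modulo rational equivalence (Conjecture A). These should act on the Chow groups only in a prescribed range (B), and should define a filtration which is independent of the lifting (C) and begins with homological equivalence (D). Gordon and Murre [1996] proved A, B and D for the desingularized fibre square of the universal elliptic curve of level $N$, over a field containing $1/2N$ and the $N$-th roots of unity. They identified every step of the filtration except $F^2CH^2$ and $F^3CH^3$.

Other threefolds have been treated by means of a product or fibration structure. See [Murre, 1993] for the product of a surface and a curve, [del Angel and Müller-Stach, 1998] for complex uniruled threefolds, and [Vial, 2015] for fibrations, over any field, whose fibres have trivial $CH_0$. Over $\mathbb C$, Conjecture A is known for certain fibrations over a surface [del Angel and Müller-Stach, 2000]. The result closest to ours is [Müller-Stach and Saito, 2012, Thm. 2(b)], which proves A for a complex threefold fibred over a curve when the transcendental part of $H^2$ vanishes on the fibres; compare [Tankeev, 2015]. Modulo homological equivalence, Tankeev [2011] proved the Lefschetz standard conjecture for complex threefolds of Kodaira dimension less than 3.

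Our main result concerns a smooth projective threefold $X$ over **any field** $k$. Suppose that over $\bar k$ one of the following holds:

1. $X$ is swept out by curves or surfaces which are not of general type;
2. $X$ is swept out by surfaces on which every class in $H^2(X)$ becomes algebraic;
3. $X$ is dominated by the product of a surface and a curve.

*Then $X$ has a self-dual Chow–Künneth decomposition over $k$ which satisfies B and D after every field extension, and satisfies the hard Lefschetz theorem for a prescribed polarization.*

The family need not be a fibration, and it need not be separable or defined over $k$. The elliptic modular threefolds satisfy the first two conditions. So do all threefolds they dominate.

The difficulty is that projectors cannot simply be pushed down from a cover of $X$. To extract a projector from a correspondence we need it to satisfy a polynomial equation modulo rational equivalence. This holds for correspondences on a surface which respect a pencil, and for those which factor through a product of curves. Two arguments reduce us to these cases. An $\ell$-adic lemma of Castelnuovo–de Franchis type moves a pencil from the cover down to $X$. For a product, either a pencil descends, or chains of curves show that the surface factor contributes only through its $H^1$.

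We do not prove Conjecture C in its literal form. For fibred threefolds we do describe every step of our filtration without reference to projectors, which is the weaker sense in which Gordon and Murre [1996, 6.1] pursue that conjecture.

Section one fixes notation, and section two describes the threefolds. Section three gives a criterion for polynomial equations, which section four verifies. The projectors are constructed in section five, and the Chow groups are studied in section six. The main results are Theorems 2.2, 5.1 and 6.1 and Proposition 6.2.1.

## 1. Chow motives and Murre's conjectures

We collect here the standard facts that will be used.

### 1.1. Conventions

A *variety* is smooth, projective and equidimensional, but possibly disconnected. Chow groups have rational coefficients. Motives are contravariant, and $\mathbb L$ is the Lefschetz motive. We write $H^i(Y)$ for geometric $\ell$-adic cohomology, usually omitting Tate twists. A divisor class also denotes the correspondence "multiply by this class".

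Purely inseparable extensions do not change Chow groups, so we may and do assume that $k$ is perfect. In dimension at most three there are then projective resolutions of singularities which are isomorphisms over the regular locus [Cossart and Piltant, 2008–09].

Throughout, $X$ is a geometrically connected threefold over $k$ with an ample class $\eta$. We put $F=k(X)$ and fix an algebraic closure $\bar F\supset\bar k$.

### 1.2. The conjectures

Let $d=\dim Y$. Conjecture A asks for a *Chow–Künneth decomposition*, that is, orthogonal projectors $\pi_0,\dots,\pi_{2d}$ with sum the diagonal, such that $h^i(Y)=(Y,\pi_i)$ has cohomology $H^i(Y)$. Conjecture B says that $CH^j(h^i(Y))=0$ unless $j\le i\le 2j$. One then puts
$$F^\nu CH^j(Y)=\bigoplus_{i\le 2j-\nu}CH^j(h^i(Y)).$$
Conjecture C says that this filtration is independent of the $\pi_i$. Conjecture D says that $F^1CH^j=CH^j_{\rm hom}$.

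### 1.3. Motives of weight at most two

The following facts hold over any field [Murre, 1990], [Scholl, 1994, §§3–4], [Kahn, Murre and Pedrini, 2007, §7.2].

(a) The motive $h(Y)$ has summands $h^0(Y)$ and $h^1(Y)$, with cohomology $H^0(Y)$ and $H^1(Y)$. The first is an Artin motive and the second is a summand of $h^1$ of a curve. Within either class of motives, a morphism which is bijective on cohomology is an isomorphism.

(b) For a surface $S$ we have
$$h(S)=h^0(S)\oplus h^1(S)\oplus t(S)\oplus (M\otimes\mathbb L),$$
with $M$ effective. The last summand contains the images of ${}^t\pi_0$ and ${}^t\pi_1$. The projector $\tau_S$ of $t(S)$ is symmetric. It projects $H^*(S)$ onto the orthogonal complement of the divisor classes in $H^2(S)$, and it projects $CH^2(S)$ onto the Albanese kernel $CH^2_{\rm Alb}(S)$.

(c) If $M$ is effective, then $CH^0(M)\to H^0(M)$ is injective. If moreover $H^1(M)=0$, then $CH^1(M)\to H^2(M)$ is injective, because the projector of $M$ kills the Picard variety.

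Let $\xi$ be a divisor class on a surface $Y$ which maps $H^1(Y)$ bijectively to $H^3(Y)$, and let $\iota:h^1(Y)\to h(Y)$ be the inclusion. By (a) we may form
$$\kappa_\xi=\iota\,({}^t\iota\,\xi\,\iota)^{-1}\,{}^t\iota\in CH^1(Y\times Y).\tag{1.1}$$
This correspondence is symmetric and factors through a curve. It inverts $\xi$ on $H^3(Y)$ and kills the other cohomology groups.

### 1.4. Algebraic and transcendental classes

Let $H^2_{\rm alg}(Y)$ be the span of the divisor classes of $Y_{\bar k}$. By purity it consists of the classes vanishing on a dense open subset. Hence $\bar H(Y)=H^2(Y)/H^2_{\rm alg}(Y)$ is a birational invariant.

Let $H^2_{\rm tr}(Y)$ consist of the classes of degree zero on every curve. Correspondences preserve both subspaces. Their intersection is zero, since numerical and homological equivalence agree for divisors.

We say that $H^2(Y)$ *splits* if it is the sum of these two subspaces. This holds for surfaces, but for threefolds in positive characteristic it has to be proved. It holds as soon as the identity of $\bar H(Y)$ is induced by a correspondence factoring through a surface, for then $H^2_{\rm tr}(Y)$ surjects onto $\bar H(Y)$.

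**Lemma 1.4.1.** *Let $Y$ be connected of dimension $d\ge2$. Let $\xi$ be the pull-back of an ample class under a morphism which is generically finite onto its image. Then $\xi^{d-1}$ is injective on $H^1(Y)$, and $\xi^{d-2}$ is injective on $H^2_{\rm tr}(Y)$.*

*Proof.* Let $\nu:Y\to \bar Y$ be the birational morphism in the Stein factorization. By the decomposition theorem, $R\nu_*\mathbb Q_\ell$ is geometrically the sum of the shifted intersection complex and a complex with smaller support. Multiplication by $\xi$ respects this sum, and satisfies hard Lefschetz on the first summand [Beilinson et al., 1982]. So a class in $H^i(Y)$ killed by $\xi^{d-i}$ vanishes on a dense open subset. In $H^1$ or $H^2_{\rm tr}$ such a class is zero. ∎

## 2. Threefolds with a covering family

In this section we reduce the three conditions of the introduction to the last two.

### 2.1. Definitions

A *covering curve* or *covering surface* of $X$ is a connected variety $Z$ of dimension 1 or 2 over an algebraically closed field $\Omega\supset\bar k$ of transcendence degree $3-\dim Z$, together with a dominant $\bar k$-morphism $Z\to X_{\bar k}$. Thus $Z$ is the geometric generic member of a family sweeping out $X$. A dominant rational map is enough, since we may blow up $Z$. The function field of $Z$ can be embedded in $\bar F$.

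We call $X$ *admissible* if it satisfies one of the following conditions.

**(I)** For some covering surface $Z$, the image of $H^2(X)\to H^2(Z)$ lies in $H^2_{\rm alg}(Z)$.

**(II)** There is a dominant rational map $Y\times D\dashrightarrow X_{\bar k}$, with $Y$ a surface and $D$ a curve over $\bar k$.

By the description of $H^2_{\rm alg}$ in 1.4, a threefold dominated by an admissible one is admissible. Neither condition restricts the Kodaira dimension.

**Theorem 2.2.** *The threefold $X$ is admissible in each of the following cases:*

1. *it has a covering curve or surface which is not of general type;*
2. *it is geometrically uniruled, or has Kodaira dimension 1 or 2;*
3. *the characteristic is zero and the Kodaira dimension is at most 0.*

### 2.3. Monodromy invariants

**Lemma 2.3.1.** *Let $K$ be the function field of a curve over $\bar k$, with absolute Galois group $N$. Let $Z/K$ be either*

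1. *the product of a geometrically connected curve $D$ and an elliptic curve $E$ with $j(E)\notin\bar k$, or*
2. *an abelian surface which is not isogenous over $\bar K$ to one defined over $\bar k$.*

*Then $H^2(Z)^N\subset H^2_{\rm alg}(Z)$.*

*Proof.* Descend $Z$ to the function field $K_0$ of a curve over a finitely generated subfield of $\bar k$. Then $N$ maps onto a normal subgroup of the absolute Galois group $G$ of $K_0$. We use the theorem of Zarhin, Mori and Faltings [Moret-Bailly, 1985], [Faltings and Wüstholz, 1984]. It says that rational Tate modules of abelian varieties over finitely generated fields are semisimple, and that their Galois homomorphisms are spanned by homomorphisms of abelian varieties.

(1) We must show that $H=\operatorname{Hom}_N(H^1(E),H^1(D))$ is spanned by algebraic classes. Since $H^1(E)$ is absolutely irreducible under $N$ [Igusa, 1959], the evaluation map $H\otimes H^1(E)\to H^1(D)$ is injective.

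In characteristic zero, $H$ comes from a Hodge structure of weight zero by the theorem of the fixed part. Injectivity forces it to have type $(0,0)$, so it is spanned by homomorphisms of abelian schemes [Deligne, 1971, 4.1.2 and 4.4.3].

In characteristic $p$, spread $D$ and $E$ out over a normal model of $K_0$, of finite type over $\mathbb F_p$, on which $E$ is everywhere ordinary. At a closed point let $\alpha,\alpha'$ be the Frobenius eigenvalues on $H^1(E)$, and let $\beta$ be one on $H$. Then $\beta\alpha$ and $\beta\alpha'$ are eigenvalues on $H^1(D)$. Hence all conjugates of $\beta$ have absolute value 1, and $\beta(\alpha+\alpha')$ and $\beta\alpha\alpha'$ are algebraic integers. The integers $\alpha+\alpha'$ and $\alpha\alpha'$ are coprime, so $\beta$ is an algebraic integer, and therefore a root of unity.

The order of $\beta$ is bounded, because its degree over $\mathbb Q_\ell$ is at most $\dim H$. By Chebotarev's theorem, the Zariski closure of $G$ in $GL(H)$ contains no nontrivial torus. It is reductive, hence finite. So $H$ is spanned by homomorphisms defined over a finite extension.

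(2) The space $W=H^2_{\rm tr}(Z)(1)$ has dimension $6-\rho\le5$, where $\rho$ is the geometric Picard number. By semisimplicity it is an orthogonal sum $W^N\perp W'$ of $G$-stable subspaces. Neither is a line, since $G$ would act on that line by $\pm1$ and it would be algebraic. Suppose that $W^N\ne0$. There are three possibilities.

If $W'=0$, an open subgroup of $N$ acts trivially on $\bigwedge^2H^1(Z)$, and so a smaller one acts trivially on $H^1(Z)$. The Lang–Néron theorem then makes $Z$ isogenous to a constant surface.

If both summands have dimension 2, the connected algebraic monodromy group of $G$ is a torus. Then $Z_{\bar K}$ has complex multiplication, and is again isogenous to a constant surface [Oort, 1973].

If the dimensions are 2 and 3, then $\rho=1$, so $Z_{\bar K}$ is simple. The connected monodromy group maps into $SO_2\times SO_3\subset SO_5=GSp_4/\mathbb G_m$. It therefore centralizes a noncentral torus, and $\operatorname{End}(Z_{\bar K})\ne\mathbb Z$. But in any characteristic, the endomorphism algebra of a simple abelian surface over an algebraically closed field is $\mathbb Q$, a real quadratic field, an indefinite quaternion algebra or a quartic CM field [Oort, 1988, §6]. In the last three cases $\rho\ge2$.

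Each possibility gives a contradiction. ∎

### 2.4. Proof of Theorem 2.2

(1) First let $Z/\Omega$ be a covering curve of genus at most 1. If it is defined over $\bar k$, spreading out the map to $X$ gives (II). Otherwise $Z=E_\Omega$, for an elliptic curve $E$ over the algebraic closure $\Omega_1$ of $\bar k(j(Z))$. The map to $X$ is defined over the function field of a curve $D/\Omega_1$, so $D\times E$ dominates $X$. These data descend to a finite extension $K$ of $\bar k(j(Z))$, and the image of $H^2(X)$ is Galois invariant. Lemma 2.3.1(1) gives (I).

Next let $Z$ be birational to an abelian surface. If this is isogenous to a constant surface we have (II). Otherwise Lemma 2.3.1(2) gives (I).

Any other surface not of general type is ruled, elliptic, quasi-elliptic, or birational to a K3 surface [Bombieri and Mumford, 1976–77]. All of these are swept out by curves of geometric genus at most 1, which returns us to the first case. For K3 surfaces in characteristic zero, this is the theorem of Bogomolov and Mumford [Mori and Mukai, 1983]. In characteristic $p$, lift the K3 surface projectively [Deligne, 1981] and specialize such a family. Every component of a limit curve again has geometric genus at most 1.

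(2) A uniruled threefold satisfies (II). If the Kodaira dimension is 1 or 2, resolve a pluricanonical pencil over $\bar k$ and take the Stein factorization $f:X'\to C$. Then $mK_{X'}-f^*A$ is effective for some $m>0$ and some ample $A$. Since $K_{X'}$ is not big, it is not big on the generic fibre.

The generic fibre is geometrically integral, because $C$ is a curve over a perfect field. On the normalization of the geometric generic fibre, the canonical divisor is the pull-back of $K_{X'}$ minus the effective conductor. So a desingularization is not of general type, and (1) applies.

(3) By the Lefschetz principle we may work over $\mathbb C$. If $h^{2,0}(X)=0$, any pencil gives (I). Assume that $h^{2,0}(X)\neq0$ and that $X$ is not uniruled. By the minimal model program and abundance [Kollár et al., 1992], $X$ has a terminal model with torsion canonical class. Its index one cover $X_1$ has rational singularities and trivial dualizing sheaf. Thus $H^2(X_1,\mathcal O)\ne0$, and Serre duality gives $H^1(X_1,\mathcal O)\neq0$; compare [Campana and Peternell, 2000].

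By [Kawamata, 1985, 8.3], the Albanese map of $X_1$ becomes a product after an étale base change. This gives (II) unless $X_1$ is an abelian threefold. In that case, the addition map from the product of an ample surface and a curve gives (II). ∎

## 3. Correspondences satisfying a polynomial equation

Call an endomorphism of a Chow motive *$\mathbb Q$-algebraic* if it is killed by a nonzero polynomial with rational coefficients. We describe two sources of such endomorphisms and then combine them.

### 3.1. Negligible correspondences

The next lemma is essentially in [Kahn, Murre and Pedrini, 2007].

**Lemma 3.1.1.** *Let $S$ be a surface.*

1. *$\operatorname{Hom}(t(S),M\otimes\mathbb L)=0$ for every effective $M$.*
2. *If $\dim Y\le3$ and $\gamma:h(S)\to h(Y)$ is supported on $S\times E$ for a divisor $E\subset Y$, then $\gamma\tau_S=0$.*
3. *For morphisms of motives of surfaces $\gamma_1:h(S_1)\to h(S)$ and $\gamma_2:h(S)\to h(S_2)$, we have $\tau_{S_2}\gamma_2\tau_S\gamma_1\tau_{S_1}=\tau_{S_2}\gamma_2\gamma_1\tau_{S_1}$.*

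*Proof.* The group in (1) is $CH^1(t(S)\otimes M)$. By 1.3(c) it injects into $H^2_{\rm tr}(S)\otimes H^0(M)$, which contains no nonzero divisor class. In (2), $\gamma$ factors through $h(\tilde E)\otimes\mathbb L$ for a resolution $\tilde E$ of $E$. For (3), expand $1-\tau_S$ according to 1.3(b), and apply (1) or its transpose to each term. ∎

### 3.2. Fibrewise correspondences

Let $C$ be a connected curve, and consider varieties over $C$ all of whose components dominate $C$. A correspondence between them is *fibrewise* if it is represented by a cycle on the fibre product. Multiplication by a divisor is fibrewise. Fibrewise correspondences are closed under transposition and composition. Over the smooth locus they compose as relative correspondences and act on the derived direct images [Corti and Hanamura, 2000, §2].

The idea of the next lemma, that they act on $t(S)$ through the Jacobian of the generic fibre, is found in [Kahn, 2014, §3].

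**Lemma 3.2.1.** *For a surface $S$ over $C$, the elements $\tau_S\gamma\tau_S$ with $\gamma$ fibrewise of degree zero form a finite-dimensional $\mathbb Q$-algebra $R(S)$.*

*Proof.* They form an algebra by 3.1.1(3). Put $K=k(C)$, and suppose first that the generic fibre $D$ is smooth. By 3.1.1(2), cycles in closed fibres contribute zero, so $R(S)$ is a quotient of $CH^1(D\times_KD)$. By the same statement and its transpose, prime divisors with finite image in one factor also contribute zero. The quotient by these divisors is $\operatorname{End}(\operatorname{Jac}D)\otimes\mathbb Q$, which has finite dimension.

In general, the normalization of $(D_{K_1})_{\rm red}$ is smooth for some finite purely inseparable extension $K_1=k(C_1)$. Choose a model $S_1\to C_1$ of it with a morphism $\psi:S_1\to S$. On $S_1$, being fibrewise over $C$ is the same as being fibrewise over $C_1$. Since $\psi_*\psi^*$ is invertible, 3.1.1(3) shows that $\gamma\mapsto\psi^*\gamma\psi_*$ embeds the vector space $R(S)$ in $R(S_1)$. ∎

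### 3.3. Abelian correspondences

Call a correspondence *abelian* if it has the form $a\,\tau_\Sigma\,c$, where $a$ has degree zero and $\Sigma$ is a disjoint union of components of products of two curves. Sums of abelian correspondences are abelian.

**Lemma 3.3.1.** *If $ba$ is $\mathbb Q$-algebraic, so is $ab$. If $u$ is $\mathbb Q$-algebraic and $v$ is an abelian endomorphism, then $u+v$ is $\mathbb Q$-algebraic.*

*Proof.* If $P(ba)=0$, then $ab\,P(ab)=0$. Numerically trivial endomorphisms of $t(\Sigma)$ are nilpotent [Kimura, 2005], so every endomorphism of $t(\Sigma)$ is $\mathbb Q$-algebraic. Hence so is every abelian endomorphism. Finally, if $P(u)=0$, then $P(u+v)$ is abelian. ∎

### 3.4. The criterion

Call $\lambda\in CH^2(X\times X)$ a *good inverse* of $\eta$ if

(i) $\lambda$ is symmetric and has the form $a\,\tau_S\,{}^tb$, for a surface $S$ and $a,b\in CH^2(S\times X)$;

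(ii) $\lambda\eta$ induces the identity on $\bar H(X)$;

(iii) $\lambda\eta$ is $\mathbb Q$-algebraic.

**Proposition 3.4.1.** *Let $\phi:X'\to X$ be a surjective morphism from a connected threefold, and put $\eta'=\phi^*\eta$. Suppose that $\lambda'\in CH^2(X'\times X')$ satisfies*
$$\lambda'(\eta' x)\equiv x \pmod{H^2_{\rm alg}(X')}\qquad\text{for all }x\in\phi^*H^2(X).\tag{3.1}$$
*Suppose also that $\lambda'=a\,\tau_S\,{}^tb+v$, where $v$ is abelian and $a,b\in CH^2(S\times X')$ are fibrewise for a morphism $X'\to\mathbb P^1$ given by a nonconstant function $s\in F$. Then $\eta$ has a good inverse. No function $s$ is needed if $S$ is empty.*

*Proof.* The correspondence $\lambda_1=(\deg\phi)^{-1}\phi_*\lambda'\phi^*$ satisfies (ii). So $H^2(X)$ splits, and $\lambda_1\eta$ is the identity on $H^2_{\rm tr}(X)$. The splitting is orthogonal for the form $x\cdot y\cdot\eta$, which is nondegenerate by hard Lefschetz. The adjoint of $\lambda_1\eta$ for this form is ${}^t\lambda_1\eta$. Hence $\lambda=\frac12(\lambda_1+{}^t\lambda_1)$ satisfies (i) and (ii).

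After replacing $S$ by $S\sqcup S$ and renaming $a$ and $b$, we have
$$\lambda\eta=(\phi_*a\,\tau_S)(\tau_S\,{}^tb\,\eta'\phi^*)+\text{(abelian)}.$$
By 3.3.1 and 3.2.1, it suffices to show that $\tau_S\,{}^tb\,\eta'\,\phi^*\phi_*\,a\,\tau_S$ lies in $R(S)$.

Now $\phi^*\phi_*$ is supported on $X'\times_XX'$. Because $s$ is a rational function on $X$ itself, this set lies in $X'\times_{\mathbb P^1}X'$ over the domain of $s$. Thus $\phi^*\phi_*$ is the sum of a fibrewise correspondence and a correspondence $\epsilon$ supported on $X'\times E$, for a divisor $E$. By 3.1.1(2), $\epsilon a\tau_S=0$. ∎

## 4. Construction of a good inverse

This section contains the main work. We treat condition (I) in 4.2 and 4.3, and condition (II) in 4.4.

**Theorem 4.1.** *If $X$ is admissible, then $\eta$ has a good inverse.*

### 4.2. Inverting along a family of surfaces

**Lemma 4.2.1.** *Let $Z/\Omega$ satisfy (I), and let $s\in\Omega\setminus\bar k$. Then there are $\phi:X'\to X$ and $\lambda'=a\,\tau_S\,{}^tb$ satisfying (3.1), such that $s$ defines a morphism $X'\to\mathbb P^1$ for which $a$ and $b$ are fibrewise. In particular $H^2(X)$ splits.*

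*Proof.* The surface $Z$ and its map to $X$ descend to a surface $Y$ over a finite extension $K=k(C)$ of $k(s)$. Choose a model $f:X'\to C$ with generic fibre $Y$ and with a morphism $\phi$ to $X$.

By 1.4.1, the correspondence $\kappa_{\eta'}$ of (1.1) is defined on $Y$. Write it as $a_K\,{}^tb_K$, where $D$ is a curve over $K$ and $a_K,b_K$ are divisors on $D\times_KY$. Let $S\to C$ be a model of $D$, and let $a,b$ be the closures of these divisors. Let $U\subset C$ be a dense affine open subset over which $X'$ and $S$ are smooth. Over $U$, the correspondence $c=a\,{}^tb\,\eta'$ acts on the Leray spectral sequence of $f$, and it is the identity on $R^1f_*\mathbb Q_\ell$.

Let $x\in\phi^*H^2(X)$. Its restrictions to the geometric generic fibres over $C_{\bar k}$ are algebraic and monodromy invariant. They therefore come from divisors on $X'_{\bar k}$, and after subtracting an algebraic class we may assume that they vanish. Since $H^2(U_{\bar k},\mathbb Q_\ell)=0$, the restriction of $x$ over $U$ then lies in the subspace $H^1(U_{\bar k},R^1f_*\mathbb Q_\ell)$. So $cx-x$ vanishes over $U$ and is algebraic.

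Inserting $\tau_S$ changes $cx$ only by an algebraic class, which proves (3.1). Applying $\phi_*$ and 1.4 gives the splitting. ∎

To apply Proposition 3.4.1 we still need $s$ to lie in $F$.

### 4.3. Moving the pencil down to $X$

Assume (I). For $s\in\bar F\setminus\bar k$, let $\Omega_s$ be the algebraic closure of $k(s)$ in $\bar F$. Every finite extension of $F\Omega_s$ in $\bar F$ is the function field of a covering surface over $\Omega_s$.

Call $s$ *isotropic* if one of these surfaces satisfies (I). Then all of them do, since any two are dominated by a third and pull-back is injective on $\bar H$. As $H^2(X)$ splits, the condition says that $H^2_{\rm tr}(X)$ vanishes on the surface, or equivalently on a dense open subset of it. We also count the constants as isotropic.

**Lemma 4.3.1.** *The isotropic elements form a subfield of $\bar F$, which contains a nonconstant element of $F$.*

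*Proof.* Let $s_1,s_2$ be isotropic. We show that every element of $\bar k(s_1,s_2)$ is isotropic. This is clear if $s_1,s_2$ are algebraically dependent, so assume that they are independent.

*Step one: translation into Galois cohomology.* Let $\Lambda$ be the algebraic closure of $k(s_1,s_2)$ in $\bar F$. Spread out the smooth projective curve over $\Lambda$ with function field $F\Lambda$. This gives a smooth projective family of connected curves $g:\mathcal C\to U$ with a morphism $\mathcal C\to X_{\bar k}$. Here $U$ is smooth and affine, and its function field $L\subset\Lambda$ is finite over $\bar k(s_1,s_2)$. The local system $V=R^1g_*\mathbb Q_\ell$ is semisimple [Deligne, 1980, 3.4.13].

A class $x\in H^2_{\rm tr}(X)$ has degree zero on the fibres of $g$, so it defines $\xi_x\in H^1(U,V)$. For nonconstant $s\in L$, let $U_s$ be a smooth affine curve over $\Omega_s$, with function field $L\Omega_s$, which maps to $U$. Since $H^2(U_s,\mathbb Q_\ell)=0$, the class $x$ vanishes on $\mathcal C\times_UU_s$ if and only if $\xi_x$ vanishes on $U_s$. Thus $s$ is isotropic exactly when all the $\xi_x$ vanish on $U_s$. It suffices to show that $\xi_x=0$.

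*Step two: vanishing.* Put $G=\operatorname{Aut}(\Lambda/L)$, and view $\xi_x$ in the continuous cohomology $H^1(G,V)$. It vanishes on the two normal subgroups $N_i=\operatorname{Aut}(\Lambda/L\Omega_{s_i})$.

The product $\Pi=N_1N_2$ is open in $G$. Indeed, for $L=\bar k(s_1,s_2)$ it is the whole group, since $\Omega_{s_1}$ and $\Omega_{s_2}$ are linearly disjoint over $\bar k$. A finite extension of $L$ only replaces each $N_i$ by a subgroup of finite index.

Decompose $V$ into irreducible $\Pi$-modules $V'$. If $V'$ is nontrivial, then $V'^{N_i}=0$ for some $i$, and $H^1(\Pi,V')\to H^1(N_i,V')$ is injective by inflation–restriction. If $V'$ is trivial, the component of $\xi_x$ is a homomorphism vanishing on $N_1$ and $N_2$. So $\xi_x$ vanishes on $\Pi$, and hence on $G$.

*Step three: descent.* The field of isotropic elements is stable under $\operatorname{Aut}(\bar F/F)$, and by (I) it contains a nonconstant element. It therefore contains the coefficients of the minimal polynomial of that element over $F$. These cannot all be constant. ∎

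Now apply Lemma 4.2.1 to a nonconstant isotropic $s\in F$. Proposition 3.4.1 then proves Theorem 4.1 under condition (I).

### 4.4. Threefolds dominated by a product

Assume (II). Take $Y$, $D$ and the rational map over a finite extension $k'$ of $k$, with $Y$ and $D$ geometrically connected and with a point $o\in D(k')$. Put $W=Y\times_{k'}D$, with projection ${\rm pr}:W\to Y$ and section $i_o:Y\to W$. Choose a birational morphism $\mu:X'\to W$ such that $\phi:X'\to X$ is a morphism, and put $g={\rm pr}\circ\mu$. We compute over $k'$, and then regard all varieties and correspondences as defined over $k$.

The projector $w=\pi_1(Y)\otimes\pi_1(D)$ factors through a product of two curves. By the Künneth formula,
$${\rm pr}^*i_o^*+w=1\quad\text{on }\bar H(W).\tag{4.1}$$
Hence $H^2(W)$ and $H^2(X')$ split.

**Lemma 4.4.1.** *There is a correspondence $\lambda'=c\,g^*\tau_Yg_*+v$ satisfying (3.1), with $c\in\mathbb Q$ and $v$ abelian.*

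*Proof.* Write $H^4_{\rm tr}$ for the classes orthogonal to all divisors. By 1.4.1, $\eta'$ injects $H^2_{\rm tr}(X')$ into $H^4_{\rm tr}(X')$. Since $H^2(X')$ is spanned by divisors and $\mu^*H^2(W)$, the map $\mu_*$ injects $H^4_{\rm tr}(X')$ into
$$H^4_{\rm tr}(W)\subset \big(H^2_{\rm tr}(Y)\otimes H^2(D)\big)\oplus\big(H^3(Y)\otimes H^1(D)\big).$$
For $\xi$ ample on $Y$, the correspondence ${\rm pr}^*\tau_Y{\rm pr}_*+\kappa_\xi\otimes\pi_1(D)$ is injective on the right-hand side. Its second term factors through a product of curves $\Sigma$, and inserting $\tau_\Sigma$ does not change its action on $H^4_{\rm tr}(W)$. We obtain $\lambda_0=g^*\tau_Yg_*+v_0$, with $v_0$ abelian, such that $u_0=\lambda_0\eta'$ is bijective on $H^2_{\rm tr}(X')$.

We have $g_*\eta'g^*=d\cdot{\rm id}$, where $d$ is the degree of $\eta'$ on the fibres of $g$. So $u_0$ is $\mathbb Q$-algebraic by 3.3.1, and its inverse on $H^2_{\rm tr}(X')$ is $Q(u_0)$ for a rational polynomial $Q$. Take $\lambda'=Q(u_0)\lambda_0$, for which $c=Q(d)$. ∎

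Suppose that $F\cap k(Y)$ contains a nonconstant function. We may blow up $Y$ at the outset so that this function is a morphism. Then $g^*$ is fibrewise, and Proposition 3.4.1 applies with $S=Y$.

In the remaining case we use chains of curves, as in the construction of rational quotients, together with the method of [Bloch and Srinivas, 1983].

**Lemma 4.4.2.** *If $F\cap k(Y)=k$, then the identity of $\bar H(X)$ is induced by an abelian endomorphism $e$ of $h(X)$.*

*Proof.* *Step one: two curves pass through a generic point.* Embed $k(X')$ in $\bar F$, and let $\Lambda$ be the algebraic closure of $k(Y)$ there. If $\Lambda$ were stable under $\operatorname{Aut}(\bar F/F)$, minimal polynomials would give a nonconstant element of $F\cap\Lambda=F\cap k(Y)$. So $\sigma\Lambda\ne\Lambda$ for some $\sigma$, and $\Lambda\cap\sigma\Lambda$ has transcendence degree at most 1.

Let $x\in X(\bar F)$ be the tautological generic point. The geometric generic fibre of $g$ maps onto an irreducible curve $\Gamma\subset X_{\bar F}$ through $x$, defined over $\Lambda$. The curve $\sigma\Gamma$ also passes through $x$ and is the image of a fibre of $g$. If $\Gamma=\sigma\Gamma$, its field of definition would lie in $\Lambda\cap\sigma\Lambda$, and $x$ would have transcendence degree at most 2. So $\Gamma\ne\sigma\Gamma$.

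*Step two: chains of length two sweep out a divisor.* Work over a universal domain containing $\bar F$. For a closed subset $V$ of $X$, let $V^+=\phi\, g^{-1}g\,\phi^{-1}(V)$, which is again closed. Let $x'$ be a generic point of $\Gamma$ over $\bar F$. It is generic on $X$ over $k$, so by step one $\{x'\}^+$ contains two distinct irreducible curves through $x'$.

These curves lie in $\{x\}^{++}$. If that set had dimension 1, both would be defined over $\bar F$, and so would their common point $x'$. This is impossible. Hence $\{x\}^{++}$ contains a divisor, and it meets a fixed complete intersection curve defined over $k$. Let $j:B\to X$ be the normalization of that curve.

*Step three: the diagonal.* The maps $\mu_*$ and $\mu^*$ are inverse isomorphisms on $CH_0$ [Fulton, 1984, 16.1.11]. So the difference of two points in a fibre of $g$ lies in $\mu^*(1-i_{o*}{\rm pr}_*)CH_0(W)$. Step two now gives
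$$[x]=\phi_*\mu^*(1-i_{o*}{\rm pr}_*)\zeta+j_*\zeta'$$
for zero-cycles $\zeta$ on $W$ and $\zeta'$ on $B$. By specializing and taking norms, we may take this relation over $F$. Spreading it out over $X$ and transposing, we obtain
$${\rm id}_{h(X)}=\gamma\,(1-{\rm pr}^*i_o^*)\,\mu_*\phi^*+\gamma'j^*+\epsilon,$$
with $\epsilon$ supported on $X\times E$ for a divisor $E$.

The last two terms map $H^2(X)$ into $H^2_{\rm alg}(X)$. By (4.1), $\gamma w\mu_*\phi^*$ induces the identity on $\bar H(X)$. It factors through a product of curves $\Sigma$, and inserting $\tau_\Sigma$ gives $e$. ∎

In this case $(\deg\phi)^{-1}e\,\phi_*\lambda'\phi^*$ is abelian and satisfies 3.4(ii). Proposition 3.4.1 applies to it, with $X$ in place of $X'$ and with $S$ empty. This completes the proof of Theorem 4.1. ∎

## 5. The Chow–Künneth decomposition

We now turn a good inverse into projectors. Say that a motive $M$ has *type $i$* if it is a summand of the motive of an $i$-dimensional variety and has cohomology only in degree $i$. Then $M^*=M^\vee\otimes\mathbb L^i$ also has type $i$.

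**Theorem 5.1.** *An admissible threefold $X$ has a Chow–Künneth decomposition with ${}^t\pi_i=\pi_{6-i}$ such that, for $i\le3$, the motive $h^i(X)$ has type $i$ and*
$$\pi_{6-i}\,\eta^{3-i}\,\pi_i:\ h^i(X)\longrightarrow h^{6-i}(X)\otimes\mathbb L^{i-3}$$
*is an isomorphism of Chow motives.*

### 5.2. The summands of weight at most two

For $i\le 2$ we construct a motive $M_i$ of type $i$ and a morphism $\iota_i:M_i\to h(X)$ with cohomological image $H^i(X)$, such that
$$q_i={}^t\iota_i\,\eta^{3-i}\iota_i:M_i\to M_i^*$$
is an isomorphism. For $i=0,1$, these are provided by 1.3(a) and hard Lefschetz in cohomology.

Let $\lambda$ be a good inverse and put $u=\lambda\eta$. Choose an annihilating polynomial $z(z-1)^mQ(z)$ of $u$, with $m\ge1$ and $Q(1)\ne0$. Choose $P\in\mathbb Q[z]$ with
$$P\equiv1\pmod{(z-1)^m},\qquad P\equiv0\pmod{zQ(z)}.$$
Then $p=P(u)$ is a projector. It factors through $t(S)$, so $T=(X,p)$ is a summand of $t(S)$ with cohomology inside $H^2_{\rm tr}(X)$. As $p$ is the identity on $\bar H(X)$, this cohomology is all of $H^2_{\rm tr}(X)$, and $H^2(X)$ splits.

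Since ${}^tu=\eta\lambda$, we have $\eta p={}^tp\,\eta$ and $p\lambda=\lambda\,{}^tp$. Thus $\eta$ and $\lambda$ give morphisms between $T$ and $T^*$. Their composites are the restrictions of $u$ and ${}^tu$, which are unipotent. So $\eta:T\to T^*$ is an isomorphism.

A Galois-stable lift of $NS(X_{\bar k})_{\mathbb Q}$ to $CH^1(X_{\bar k})$ gives an Artin motive $A$ and a morphism $A\otimes\mathbb L\to h(X)$ which identifies its cohomology with $H^2_{\rm alg}(X)$. Put $M_2=T\oplus(A\otimes\mathbb L)$. By 3.1.1(1), the matrix of $q_2$ is triangular. Its first diagonal entry has just been shown to be invertible. The second is invertible because $x\cdot y\cdot\eta$ is nondegenerate on $H^2_{\rm alg}(X)$.

### 5.3. Proof of Theorem 5.1

The orthogonalization follows Murre's method, as in [Gordon and Murre, 1996, 3.2.3] and [Vial, 2015]. We have $\operatorname{Hom}(M_i,M')=CH^i(M_i^*\otimes M')$. This vanishes when $M'=M_j$ with $i<j\le2$, and when $M'=M_j^*\otimes\mathbb L^{3-j}$ with $j\le2$. Indeed, in each case it is $CH^r$, with $r\le1$, of an effective motive whose cohomology lies in degrees greater than $2r$, so 1.3(c) applies.

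Each $\iota_i$ has the retraction $q_i^{-1}\,{}^t\iota_i\,\eta^{3-i}$. By the first vanishing, the composites of these retractions with the $\iota_j$ form a unipotent triangular matrix. So $\iota:M_0\oplus M_1\oplus M_2\to h(X)$ has a retraction $\rho$. By the second vanishing, ${}^t\iota\,\iota=0$.

Put $e=\iota\rho$, so that ${}^te\,\iota=0$. Then $\rho'=\rho(1-\frac12{}^te)$ is again a retraction. The projector $\iota\rho'=e-\frac12e\,{}^te$ is orthogonal to its transpose on both sides. With $\rho'_i$ the components of $\rho'$, set
$$\pi_i=\iota_i\rho'_i,\qquad \pi_{6-i}={}^t\pi_i\quad(i\le2),\qquad \pi_3=1-\sum_{i\ne3}\pi_i.$$
These projectors form a Chow–Künneth decomposition. For $i\le2$ the Lefschetz morphism is identified with $q_i$, and for $i=3$ there is nothing to prove. ∎

## 6. The filtration on the Chow groups

Conjectures B and D now follow from the types of the summands, as in [Vial, 2015]. For elliptic modular threefolds in characteristic zero, the last assertion below is due to [Xu and Xu, 2011].

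**Theorem 6.1.** *For the decomposition of Theorem 5.1, and after any extension of the ground field:*

1. *$CH^j(h^i(X))=0$ unless $j\le i\le2j$;*
2. *$F^1CH^j(X)=CH^j_{\rm hom}(X)$ for all $j$;*
3. *$F^2CH^3(X)$ is the Albanese kernel $CH^3_{\rm Alb}(X)$.*

*Moreover $X\times C$ satisfies A and B for every curve $C$.*

*Proof.* We prove B simultaneously for $X$ and for the product decomposition of $X\times C$. Let $d=3$ or $4$ be the dimension. For $i\le d$ the summand $h^i$ has type $i$. For $i>d$ it is $M\otimes\mathbb L^{i-d}$, with $M$ of type $2d-i$. The vanishing for $j>i$ follows for dimension reasons.

Let $i>2j$. If $i\le d$, then $j\le1$ and 1.3(c) applies. If $i>d$, then $CH^j(h^i)=CH^r(M)$ with $2r<2d-i\le3$, and 1.3(c) applies again.

For (2) we need the cycle map to be injective on $CH^j(h^{2j}(X))$. This group is $CH^0$ of a motive of type 0 or $CH^1$ of a motive of type 2, so injectivity follows from 1.3(c).

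For (3), the action of $\pi_5$ on zero-cycles factors through a curve, so it kills the Albanese kernel. On the other hand $\pi_5$ induces the identity on the Albanese variety up to isogeny. So a cycle of degree zero which it kills lies in the Albanese kernel. ∎

### 6.2. The two remaining steps

Let $f:X\to C$ be a morphism onto a curve, with smooth geometrically connected generic fibre $Y$ satisfying (I). By Lemma 2.3.1(1), the elliptic modular threefolds are of this kind. We take $X'=X$ in Lemma 4.2.1 and use the resulting decomposition.

**Proposition 6.2.1.** *Let $S_1$ run over the surfaces over $C$ with smooth generic fibre, and let $\gamma$ run over the fibrewise classes in $CH^2(S_1\times X)$. Then*
$$F^2CH^2(X)=\sum_\gamma\gamma\big(CH^2_{\rm Alb}(S_1)\big),\qquad F^3CH^3(X)=CH^3_{\rm Alb}(X)\cap\bigcap_\gamma\operatorname{Ker}{}^t\gamma .$$
*In particular the whole filtration depends only on $f$, and not on $\eta$ or the other choices in the construction.*

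*Proof.* Write $\equiv$ for congruence modulo morphisms factoring through the motive of a curve. Such morphisms kill $CH^2$, and their transposes kill the Albanese kernel. We claim that
$$p\,\gamma\,\tau_{S_1}\equiv\gamma\,\tau_{S_1}.\tag{6.1}$$

By 1.3(b) and 3.1.1(1), we may omit $\tau_S$ from $u\gamma\tau_{S_1}$, up to congruence. Thus $(u-1)\gamma\tau_{S_1}\equiv\gamma'\tau_{S_1}$, where $\gamma'$ is fibrewise with generic fibre $(\kappa_\eta\eta-1)\gamma$. This divisor class acts as zero on $H^1$, so by the seesaw principle it is a sum of pull-backs from the two factors.

Hence $\gamma'$ is a sum of cycles supported on $S_1\times E$ or on $E_1\times X$, for divisors $E$ and $E_1$. The former are killed by $\tau_{S_1}$, and the latter factor through a curve. So $u\gamma\tau_{S_1}\equiv\gamma\tau_{S_1}$, and (6.1) follows because $P(1)=1$.

By construction, $F^2CH^2(X)=p\,CH^2(X)$, and $F^3CH^3(X)$ is the kernel of ${}^tp$ on $CH^3_{\rm Alb}(X)$. Relation (6.1) and its transpose give one inclusion in each formula. The other inclusion holds because $p$ has the form $a\,\tau_S\,c$ with $a$ fibrewise. ∎

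### 6.3. What remains open

Proposition 6.2.1 compares only the decompositions constructed here. It does not show that an arbitrary Chow–Künneth decomposition gives the same filtration, so Conjecture C remains unproved even for the modular threefolds. We also do not treat all threefolds: Theorem 5.1 without the admissibility hypothesis would imply the Lefschetz standard conjecture in dimension three.
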